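\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\bP}{\bar\partial_\tau}
\newcommand{\cL}{\mathcal L}
\newcommand{\sH}{\mathsf H}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\tb}[1]{|\!|\!|#1|\!|\!|}

\title{Fully Discrete Schemes of Arbitrary Order for Fractional Diffusion and
Diffusion-Wave Equations with Time-Dependent Coefficients and Nonsmooth Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time-fractional evolution equations of order $0<\al<2$ whose diffusion coefficient
depends on space and time. For every $k\ge1$ we give an unconditionally stable scheme, built from
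linear finite elements and convolution quadrature with uniform steps, whose error for initial
data in $L^2(\Om)$ is $O(\tau^kt_n^{-k}+h^2t_n^{-\al})$. The coefficient needs $k$ bounded time
derivatives, and no method based on sampling it in time can do with fewer. For a source term that
is merely bounded in time, the spatial error is $O(h^2|\ln h|^{1/2})$, and this rate is attained
on every quasi-uniform family of meshes.
\end{abstract}

\section{Introduction}

\subsection{Mathematical model}
Fix $T>0$, $0<\al<2$ and a bounded convex polyhedral domain $\Om\subset\mathbb R^d$, $d\le3$.
We are concerned with the problem
\begin{equation}\label{eqn:fde}
 \partial_t^\al(u-v-tb)+A(t)u=f\quad\text{in }\Om\times(0,T),\qquad
 A(t)u=-\nabla\cdot(a(x,t)\nabla u),
\end{equation}
with $u=0$ on $\partial\Om$. Here $\partial_t^\beta$ is the Riemann--Liouville derivative for
$\beta>0$ and the Riemann--Liouville integral for $\beta<0$. Thus the first term is the Caputo
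derivative of a function with $u(0)=v$ and, if $\al>1$, $\partial_tu(0)=b$. For $\al\le1$ we put
$b=0$. The model comprises subdiffusion ($\al<1$), normal diffusion ($\al=1$) and the
diffusion-wave equation ($\al>1$).

The matrix $a(x,t)$ is real, symmetric and uniformly positive definite. For a scheme of order $k$
we assume
\begin{align}
 &\partial_t^ja\in L^\infty(\Om\times(0,T)),\quad 0\le j\le k,\tag{A1}\label{A1}\\
 &\nabla_xa,\ \nabla_x\partial_ta\in L^\infty(\Om\times(0,T)).\tag{A2}\label{A2}
\end{align}
No regularity of the solution and no compatibility of the data is assumed.

\subsection{Review of existing schemes}
Solutions of \eqref{eqn:fde} are singular at $t=0$, so time stepping with uniform steps is usually
first-order accurate unless the starting steps are corrected. For $a=I$, Jin, Lazarov and Zhou
\cite{JLZ16} analyzed the convolution quadratures generated by the backward Euler method and by
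the corrected second-order backward difference formula (BDF2), building on \cite{Lubich,CLP}.
For $v\in L^2(\Om)$ they proved the bound $c(\tau^kt_n^{-k}+h^2t_n^{-\al})\|v\|_{L^2(\Om)}$ with
$k=1,2$, where $\tau$ is the step size and $h$ the mesh size. Their bounds for a source term
contain the spatial error $h^2|\ln h|^2$. Jin, Li and Zhou \cite{JLZ17} obtained the orders $k\le6$
by correcting BDF$k$. These schemes are unconditionally stable for $\al<\al^*(k)$, where
$\al^*(k)\approx1.91,\,1.68,\,1.40,\,1.11$ for $k=3,4,5,6$. Singular sources are treated in
\cite{ShiChen}.

These analyses use the Laplace transform, which does not apply directly if $a$ depends on $t$.
For such coefficients and $\al<1$, the semidiscrete method was studied in \cite{Mustapha,JLZ19}.
Jin, Li and Zhou proved first-order convergence in time in \cite{JLZ19} and second-order
convergence in \cite{JLZ20}. To our knowledge the latter is the highest order known for nonsmooth
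data. Higher orders are left open in \cite[Sections 1 and 2]{JLZ20}, where, with reference to
\cite{Sammon}, the question is said to appear open for $\al=1$ as well. For $\al>1$, second-order
estimates on nonuniform grids are available under regularity assumptions on the solution
\cite{LyuVong}. Table \ref{tab} lists the estimates stated in terms of the data.

\begin{table}[ht]
\centering
\caption{Error estimates for nonsmooth data without a step size restriction.}\label{tab}
\smallskip
\begin{tabular}{llllc}
\hline
reference & coefficient & order & range of $\al$ & time derivatives of $a$\\
\hline
\cite{JLZ16} & $I$ & $1,2$ & $(0,1)\cup(1,2)$ & --\\
\cite{JLZ17} & $I$ & $k\le6$ & $(0,1)\cup(1,\al^*(k))$ & --\\
\cite{JLZ19} & $a(x,t)$ & $1$ & $(0,1)$ & $1$\\
\cite{JLZ20} & $a(x,t)$ & $2$ & $(0,1)$ & $3$\\
this paper & $a(x,t)$ & any $k$ & $(0,2)$ & $k$\\
\hline
\end{tabular}
\end{table}

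\subsection{Contributions and organization of the paper}
Our main result is Theorem \ref{thm:main}. For $v\in L^2(\Om)$ and $b=f=0$ it states that the fully
discrete solution $U_h^n$ satisfies
\begin{equation}\label{eqn:intro}
 \|u(t_n)-U_h^n\|_{L^2(\Om)}\le c\,(\tau^kt_n^{-k}+h^2t_n^{-\al})\|v\|_{L^2(\Om)},\qquad n\ge1.
\end{equation}
The theorem goes beyond the earlier results in three ways.
\begin{itemize}
\item[(a)] It holds for time-dependent coefficients, for every order $k$ and every $\al\in(0,2)$,
and \eqref{eqn:intro} has no logarithmic factor. This answers the question in \cite{JLZ20},
including the parabolic case. For $k\le6$ and $\al\le1$ one may use BDF$k$.
\item[(b)] It needs only $k$ time derivatives of $a$. Under this assumption no method that samples
$a$ at $N$ times has a better rate than $N^{-k}$ (Theorem \ref{thm:lower-time}).
\item[(c)] For $f\in L^\infty(0,T;L^2(\Om))$, the factor $|\ln h|^2$ of \cite{JLZ16} is reduced to
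$|\ln h|^{1/2}$, which is sharp (Theorem \ref{thm:lower-space}). We have not found this bound in the
literature even for the heat equation with $a=I$.
\end{itemize}

The temporal analysis has two ingredients. First, multiplication by $t$ acts as $-d/dz$ on the
Laplace transform and on its discrete analogue alike. This allows us to compare the continuous and
discrete initial layers term by term. Second, what remains is a superposition of solutions with
frozen coefficients. Here we adapt the classical parametrix construction for evolution equations
\cite{Tanabe}. The spatial analysis combines the resolvent technique of \cite{FujitaSuzuki,JLZ16}
and the freezing argument of \cite{JLZ19} with a paraproduct estimate for the Ritz projection.

Section \ref{sec:scheme} describes the schemes, Section \ref{sec:analysis} contains the error
analysis, and Section \ref{sec:sharp} the lower bounds. The solution theory and the paraproduct
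estimate are given in Appendices \ref{app:sol} and \ref{app:tri}. Constants $c$ may depend on $\al$,
$k$, $T$, $\Om$, the generating function of the scheme, the bounds on $a$ and the mesh regularity,
but not on $h$, $\tau$, $t$ or the data.

\section{Fully discrete schemes}\label{sec:scheme}

\subsection{Space semidiscrete Galerkin FEM}
Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and inner product of $L^2(\Om)$. Let $\dot H^p$ be
the space with norm $\|w\|_p=\|(-\Delta)^{p/2}w\|$, where $\Delta$ is the Dirichlet Laplacian, and put
$B(t,s)=A(t)-A(s)$. By \eqref{A1}, \eqref{A2}, $H^2$-regularity on convex domains
\cite[Chapter 3]{Grisvard}, duality and interpolation,
\begin{equation}\label{eqn:A}
 \|A(t)^{p/2}w\|\simeq\|w\|_p\quad(|p|\le2),\qquad
 \|B(t,s)w\|_{p-2}\le c|t-s|\,\|w\|_p\quad(p=0,1,2).
\end{equation}

Let $X_h\subset H_0^1(\Om)$ consist of the continuous piecewise linear functions on a shape regular,
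quasi-uniform triangulation of size $h$. Define $P_h:\dot H^{-1}\to X_h$ by $(P_hg,\chi)=(g,\chi)$
for all $\chi\in X_h$, and let $A_h(t)=P_hA(t)|_{X_h}$. With $v_h=P_hv$, $b_h=P_hb$, $f_h=P_hf$ and
$\bar u_h(t)=v_h+tb_h$, the semidiscrete problem is
\begin{equation}\label{eqn:semi}
 \partial_t^\al(u_h-\bar u_h)+A_h(t)u_h=f_h .
\end{equation}
We use freely the inverse inequality and the standard error bounds for $P_h$, the Ritz projection
and the nodal interpolant \cite{Thomee}.

\subsection{Fully discrete schemes}
Let $\tau=T/N$ and $t_n=n\tau$. Let $\delta(\zeta)$ be a real rational function without poles in
$|\zeta|\le1$ such that, for some angle $\pi/2\le\phi<\min(\pi,\pi/\al)$,
\begin{equation}\label{eqn:delta}
\begin{gathered}
 \delta(e^{-z})=z+O(z^{k+1})\quad\text{as }z\to0,\\
 \delta(\zeta)\neq0\ \text{ and }\ |\arg\delta(\zeta)|\le\phi\quad\text{for }|\zeta|\le1,\ \zeta\ne1 .
\end{gathered}
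\end{equation}
The convolution quadrature \cite{Lubich} for $\partial_t^\beta$ is
$\bP^\beta Y^n=\sum_{j=0}^n\omega_j^{(\beta)}Y^{n-j}$, where
$\sum_j\omega_j^{(\beta)}\zeta^j=(\delta(\zeta)/\tau)^\beta$.

BDF$k$ satisfies \eqref{eqn:delta} if $k\le2$, or if $k\le6$ and $\al<\al^*(k)$. Grigorieff and
Schroll \cite{GS} showed that there are $A(\vartheta)$-stable multistep methods of any order for
every $\vartheta<\pi/2$. For completeness we give an explicit family.

\begin{lemma}\label{lem:gen}
Let $P(w)$ be the Taylor polynomial of degree $k-1$ of $(1+Mw)^{k-1}\sum_{j\ge0}w^j/(j+1)$. If
$M=M(k,\al)$ is large enough, then \eqref{eqn:delta} holds for
\[
 \delta(\zeta)=wP(w)/(1+Mw)^{k-1},\qquad w=1-\zeta .
\]
\end{lemma}
\begin{proof}
We have $\delta(\zeta)=-\ln\zeta+O(w^{k+1})$, which is the order condition. Moreover,
\[
 P(w)-(1+Mw)^{k-1}=\sum_{j=1}^{k-1}w^j\sum_{i=0}^{j-1}\binom{k-1}{i}\frac{M^i}{j-i+1}.
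\]
If $|\zeta|\le1$, then $\Re w\ge0$ and $|1+Mw|\ge\max(1,M|w|)$. Hence $|\delta(\zeta)/w-1|\le k2^k/M$
for $M\ge1$, and we may take $\phi=\pi/2+\arcsin(k2^k/M)$ with $M$ large.
\end{proof}

The starting steps are corrected by end weights of Newton--Gregory type, cf.\ \cite{Lubich}. Put
$\gamma_0=0$ and $\gamma_n=1$ for $n\ge k$, and choose $\gamma_1,\dots,\gamma_{k-1}$ such that
\begin{equation}\label{eqn:gamma}
 \sum_{n\ge1}\gamma_ne^{-nz}=z^{-1}+O(z^{k-1})\quad\text{as }z\to0 .
\end{equation}
As $z^{-1}-(e^z-1)^{-1}$ is analytic at $0$, this is a uniquely solvable Vandermonde system. It gives
$\gamma_1=\frac32$ for $k=2$ and $(\gamma_1,\gamma_2)=(\frac{23}{12},\frac7{12})$ for $k=3$.

Fix $m\in\{0,1\}$ with $m<\al$, and let $F_h=\partial_t^{-m}f_h$. The fully discrete solution is
$U_h^n=\bar u_h(t_n)+W^n$, where $W^0=0$ and
\begin{equation}\label{eqn:fully}
 \bP^\al W^n+A_h(t_n)\big(W^n+\gamma_n\bar u_h(t_n)\big)=\bP^m\big(\gamma_nF_h(t_n)\big),
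 \qquad 1\le n\le N .
\end{equation}
Since $\delta(0)>0$, each step is a positive definite linear system. For $m=0$ and $n\ge k$,
\eqref{eqn:fully} is the uncorrected scheme $\bP^\al(U_h-\bar u_h)^n+A_h(t_n)U_h^n=f_h(t_n)$. The
option $m=1$, an idea from \cite{JLZ16}, saves one time derivative of $f$ when $\al>1$.

\begin{remark}
For $a=I$, $b=f=0$ and BDF$k$, \eqref{eqn:fully} is the scheme of \cite{JLZ16} if $k\le2$, and that of
\cite{JLZ17} if $k\le6$. For BDF2 and $\al<1$, it differs from the scheme of \cite{JLZ20} in that the
correction is evaluated at $t_1$ instead of $t_0$. No derivatives of $a$ or $f$ are evaluated.
\end{remark}

\section{Error analysis}\label{sec:analysis}
We estimate first $u-u_h$ and then $u_h(t_n)-U_h^n$. Fix $\theta$ with
$\phi<\theta<\min(\pi,\pi/\al)$ and let $\Sigma_\theta=\{z\ne0:|\arg z|\le\theta\}$. Then
\begin{equation}\label{eqn:resol}
 |z^\al+\lambda|\ge c(|z|^\al+\lambda),\qquad z\in\Sigma_\theta,\ \lambda\ge0 .
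\end{equation}
Let $\Gamma_t$ be the boundary of $\{z\in\Sigma_\theta:|z|\ge1/t\}$, oriented upwards. If $K$ is
analytic on $\Sigma_\theta$ and $\|K(z)\|\le M|z|^{-\mu}$ with $\mu\in\mathbb R$, then its inverse
transform $y(t)=\frac1{2\pi\mathrm i}\int_{\Gamma_t}e^{zt}K(z)\,dz$ satisfies
\begin{equation}\label{eqn:contour}
 \|y^{(j)}(t)\|\le cMt^{\mu-1-j}.
\end{equation}
The resolvents with the coefficient frozen at time $s$ are
\[
 G(z;s)=(z^\al+A(s))^{-1},\qquad G_h(z;s)=(z^\al+A_h(s))^{-1}P_h .
\]
Their inverse transforms are $E(t;s)$ and $E_h(t;s)$, and $D=E-E_h$. All bounds are uniform in $s$,
which we omit when it is fixed. Finally,
\[
 \cL y=\partial_t^\al y+A(t)y,\qquad \cL_hy=\partial_t^\al y+A_h(t)y,\qquad
 \cL_\tau Y^n=\bP^\al Y^n+A_h(t_n)Y^n\quad(n\ge0).
\]
Equations for $\cL$ and $\cL_h$ carry zero initial data; see Appendix \ref{app:sol}.

\subsection{Error analysis of the semidiscrete scheme}
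Let $\ell_h=\ln(2+1/h)$. We measure errors, residuals and regularity, respectively, in the norms
\[
 \tb w=\|w\|+h\|w\|_1,\quad \tb g_-=\|g\|_{-2}+h\|g\|_{-1},\quad
 \tb w_+=\inf_{w=w_1+w_2}\big(h\|w_1\|_1+h^2\|w_2\|_2\big).
\]
Let $R_h=A_h^{-1}P_hA$ be the Ritz projection and $\Lambda=(I-R_h)A^{-1}$ the elliptic error operator,
so that $\tb{\Lambda g}\le ch^2\|g\|$. The first lemma is essentially known \cite{FujitaSuzuki,JLZ16}.

\begin{lemma}\label{lem:res}
For $z\in\Sigma_\theta$ and $0\le q\le2$,
\[
 \tb{(G-G_h)g}\le ch^2|z|^{-q\al/2}\|g\|_q,\qquad \tb{(G-G_h)g}\le ch\|g\|_{-1},\qquad
 \tb{G_hg}\le c\tb g_- .
\]
\end{lemma}
\begin{proof}
From $(I-z^\al G)A^{-1}=G$ and $A_h^{-1}P_h(I-z^\al G_h)=G_h$ we obtain
\begin{equation}\label{eqn:factor}
 G-G_h=(I-z^\al G)\,\Lambda\,(I-z^\al G_h).
\end{equation}
With \eqref{eqn:resol}, this proves the first bound for $q=0$. For $q=2$ it follows from the inverse
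inequality and
\[
 z^\al(G-G_h)g=(I-z^\al G_h)(g-R_hg)-(G-G_h)Ag ,
\]
and for the other $q$ by interpolation. The $L^2$ part of the second bound is dual to the $\dot H^1$
part of the first with $q=0$. Its $\dot H^1$ part holds because $G$ and $G_h$ are uniformly bounded
from $\dot H^{-1}$ to $\dot H^1$. The third bound follows from the second and $\tb{Gg}\le c\tb g_-$.
\end{proof}

Thus $\|D(t)\|\le ch^2/t$, and integrating this bound costs a factor $\ell_h$. To do better, we use
orthogonality between frequencies. Let $\Pi_0$ and $\Pi_j$, $j\ge1$, be the spectral projections of
$A$ for $(0,4)$ and $[4^j,4^{j+1})$, and let $\Pi_{\ge i}=\sum_{j\ge i}\Pi_j$. The next lemma is proved
in Appendix \ref{app:tri}.

\begin{lemma}\label{lem:tri}
For $\chi\in L^2(\Om)$, $\ \sum_{j\ge0}\|\Pi_j\Lambda\Pi_{\ge j}\chi\|\le ch^2\ell_h^{1/2}\|\chi\|$.
\end{lemma}

\begin{lemma}\label{lem:sqrt}
For $\chi\in L^2(\Om)$ and $h^{2/\al}<T$,
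\[
 \int_{h^{2/\al}}^T\big(\|D(t)\chi\|+h^2\|AE(t)\chi\|\big)\,dt\le ch^2\ell_h^{1/2}\|\chi\| .
\]
\end{lemma}
\begin{proof}
Let $S=AG=I-z^\al G$, and let $i\in\mathbb Z$ be such that $4^{-i}\le t^\al<4^{1-i}$. By
\eqref{eqn:factor},
\[
 G-G_h=\Pi_{\ge i}\Lambda\Pi_{\ge i}+S\Lambda(S-\Pi_{\ge i})+(S-\Pi_{\ge i})\Lambda\Pi_{\ge i}
 +z^\al S\Lambda(G-G_h).
\]
The last term has norm at most $ch^4|z|^\al$. For $z\in\Gamma_t$, \eqref{eqn:resol} gives
$\|(S-\Pi_{\ge i})\Pi_j\|\le c|zt|^\al4^{-|i-j|}$. Since $\int_{\Gamma_t}e^{zt}dz=0$, terms independent
of $z$ do not contribute to $D(t)$ or $AE(t)$. Hence
\[
 t\big(\|D(t)\chi\|+h^2\|AE(t)\chi\|\big)\le ch^4t^{-\al}\|\chi\|
 +c\sum_{j\ge0}4^{-|i-j|}\big(h^2\|\Pi_j\chi\|+\|\Pi_j\Lambda\Pi_{\ge i}\chi\|\big).
\]
Here $\Pi_{\ge i}$ may be replaced by $\Pi_{\ge j}$. Indeed, this changes the last norm by at most
$ch^2\sum_{|l-i|\le|j-i|}\|\Pi_l\chi\|$, which after summation over $j$ is absorbed in the terms
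$h^2\|\Pi_j\chi\|$. Now integrate against $dt/t$. Only $O(\ell_h)$ values of $i$ occur, so by the
Cauchy--Schwarz and Young inequalities those terms contribute $ch^2\ell_h^{1/2}\|\chi\|$. Lemma
\ref{lem:tri} bounds the rest of the sum, and the first term contributes $ch^2\|\chi\|$.
\end{proof}

We measure the source term by
\[
 [f]_t=\min\Big\{\ell_h^{1/2}\|f\|_{L^\infty(0,t;L^2(\Om))},\ \|f(0)\|+\int_0^t\|f'(s)\|\,ds\Big\},
\]
where the second entry is infinite unless $f\in W^{1,1}(0,t;L^2(\Om))$.

\begin{theorem}\label{thm:semi}
Assume \eqref{A1} with $k=1$ and \eqref{A2}. Let $v\in\dot H^q$ and $b\in\dot H^r$ with $q,r\in[0,2]$,
and $f\in L^\infty(0,T;L^2(\Om))$. Then for $0<t\le T$,
\[
 \tb{u(t)-u_h(t)}\le ch^2\big(t^{(q-2)\al/2}\|v\|_q+t^{1+(r-2)\al/2}\|b\|_r+[f]_t\big).
\]
\end{theorem}
\begin{proof}
For $\al\ge1$ the bound $t^{-\al}$ is not integrable, so we remove the leading singularity before
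using Gronwall's inequality. Let $u_0$ be the inverse transform of $G(z;0)(z^{\al-1}v+z^{\al-2}b)$.
Define $u_{0,h}$ likewise with $G_h$, and put $e_0=u_0-u_{0,h}$. Then $y=u-u_0$ and $y_h=u_h-u_{0,h}$
solve
\[
 \cL y=g:=f-B(t,0)u_0,\qquad \cL_hy_h=P_h(g+\rho),\quad \rho:=B(t,0)e_0 .
\]
Let $\eta=y-y_h$. With all kernels frozen at $t$, Theorem \ref{thm:sol} gives for a.e.\ $t$
\begin{align*}
 y(t)&=(E*g)(t)+\int_0^tE(t-s)B(t,s)y(s)\,ds,\\
 \eta(t)&=(D*g-E_h*\rho)(t)+\int_0^t\big(D(t-s)B(t,s)y(s)+E_h(t-s)B(t,s)\eta(s)\big)\,ds .
\end{align*}
By \eqref{eqn:A}, \eqref{eqn:resol}, \eqref{eqn:contour} and Lemma \ref{lem:res},
\[
 \tb{E(t-s)B(t,s)w}_++\tb{D(t-s)B(t,s)w}\le c\tb w_+,\qquad \tb{E_h(t-s)B(t,s)w}\le c\tb w .
\]
The function $\Theta=\tb y_++\tb\eta$ is integrable, and continuous on $(0,T]$. It therefore satisfies
\begin{equation}\label{eqn:gron}
 \Theta(t)\le \Psi(t)+c\int_0^t\Theta(s)\,ds,\qquad
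 \Psi=\tb{E*g}_++\tb{D*g}+\tb{E_h*\rho}.
\end{equation}
Each of the three kernels $\mathcal K$ in $\Psi$ obeys
\begin{equation}\label{eqn:kernel}
 s\|\mathcal K(s)\|+\Big\|\int_0^s\mathcal K(\sigma)\,d\sigma\Big\|\le M .
\end{equation}
Here $M=ch^2$ for $E$ from $L^2(\Om)$ to $\tb\cdot_+$ and for $D$ from $L^2(\Om)$ to $\tb\cdot$, and
$M=c$ for $E_h$ from $\tb\cdot_-$ to $\tb\cdot$. By linearity we may now treat $v$, $b$ and $f$ one at
a time.

\emph{Initial data.} Let $\|v\|_q=1$ and $\beta=1-\al+q\al/2$, or $\|b\|_r=1$ and
$\beta=2-\al+r\al/2$. In both cases $\beta>-1$. By \eqref{eqn:resol}, \eqref{eqn:contour} and Lemma
\ref{lem:res},
\[
 h^2\|u_0^{(j)}(s)\|_2+\tb{e_0^{(j)}(s)}\le ch^2s^{\beta-1-j},\qquad j=0,1 .
\]
Hence $h^2\|g^{(j)}(s)\|+\tb{\rho^{(j)}(s)}_-\le ch^2s^{\beta-j}$. We estimate the convolutions
directly for $s<t/2$ and integrate by parts for $s>t/2$. By \eqref{eqn:kernel} this gives
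$\Psi(t)\le ch^2t^\beta$, and \eqref{eqn:gron} yields $\Theta(t)\le ch^2t^\beta$. Thus
$u-u_h=e_0+\eta$ is bounded by $ch^2t^{\beta-1}$, as claimed.

\emph{Source term.} Now $g=f$ and $\rho=0$. As $[f]_t$ is nondecreasing, it suffices to show
$\Psi(t)\le ch^2[f]_t$. For the second entry of $[f]_t$, integrate by parts and use \eqref{eqn:kernel}.
For the first, let $\|f(s)\|\le1$ on $(0,t)$ and $w=\int_0^tE(s)f(t-s)\,ds$, and define $w_h$ likewise
with $E_h$. The range $s<h^{2/\al}$ contributes at most
$c\int_0^{h^{2/\al}}(hs^{\al/2-1}+s^{\al-1})\,ds\le ch^2$ to $\tb w_++\|w-w_h\|$. Since $D(s)$ and
$AE(s)$ are selfadjoint, duality and Lemma \ref{lem:sqrt} bound the contribution of $s>h^{2/\al}$ by
$ch^2\ell_h^{1/2}$. Finally, by the inverse inequality,
\[
 \tb{w-w_h}\le\tb{w-P_hw}+c\|P_h(w-w_h)\|\le c\tb w_++c\|w-w_h\| .\qedhere
\]
\end{proof}

\subsection{Convolution quadrature with a frozen coefficient}
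From now on functions take values in $X_h$, with norms $|\chi|_p=\|A_h(0)^{p/2}\chi\|$, and
$B_h(t,s)=A_h(t)-A_h(s)$. Up to and including Theorem \ref{thm:time} we use only the Poincar\'e
inequality and the following consequences of \eqref{A1}:
\begin{equation}\label{eqn:form}
 \|A_h(s)^{\pm1/2}\chi\|\simeq|\chi|_{\pm1},\qquad |A_h^{(j)}(s)\chi|_{-1}\le c|\chi|_1,\quad 0\le j\le k .
\end{equation}

We write $\widehat y$ for the Laplace transform. For a function $Y$ on a grid
$\mathbb T=\sigma+\tau\mathbb N_0$, $0\le\sigma\le\tau$, we put
$\widetilde Y(z)=\tau\sum_{t\in\mathbb T}e^{-zt}Y(t)$. Sequences correspond to $\sigma=0$. Let $K$ and
$K_\tau$ be analytic in $\Re z>0$, with values in a finite-dimensional normed space. We say that the
pair $(K,K_\tau)$ has \emph{order} $\mu$ if, for every $i\ge0$,
\begin{equation}\label{eqn:pair}
\begin{aligned}
 \|K^{(i)}(z)\|&\le c_i|z|^{-\mu-i}&&\text{for }\Re z>0,\\
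 \|K^{(i)}(z)-K_\tau^{(i)}(z)\|&\le c_i\tau^k|z|^{k-\mu-i}&&\text{for }\Re z>0,\ \tau|z|\le4 .
\end{aligned}
\end{equation}
By the Leibniz rule, orders add under multiplication. Differentiation raises the order by one. Hence
multiplying both $y$ and $Y$ by $t$ raises the order of $(\widehat y,\widetilde Y)$ by one.

The next two lemmas recast the estimates of Lubich \cite{Lubich} in this language.

\begin{lemma}\label{lem:inv}
Let $y$ be continuous on $(0,\infty)$, and let $\widehat y$ and $\widetilde Y$ converge absolutely for
$\Re z>0$. If $(\widehat y,\widetilde Y)$ has order $\mu$, then
\[
 \|y^{(j)}(t)\|\le ct^{\mu-1-j}\quad(t>0,\ j\le k),\qquad
 \|y(t)-Y(t)\|\le c\tau^kt^{\mu-1-k}\quad(t\in\mathbb T,\ t\ge\tau).
\]
\end{lemma}
\begin{proof}
Choose $i$ with $\mu+i>k+1$. For any $x>0$,
\[
 (-t)^iy(t)=\frac1{2\pi\mathrm i}\int_{x-\mathrm i\infty}^{x+\mathrm i\infty}e^{zt}\,\widehat y^{(i)}(z)\,dz,\qquad
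 (-t)^iY(t)=\frac1{2\pi\mathrm i}\int_{x-\mathrm i\pi/\tau}^{x+\mathrm i\pi/\tau}e^{zt}\,\widetilde Y^{(i)}(z)\,dz .
\]
Differentiating the first formula up to $k$ times and then taking $x=1/t$ gives the first bound. For
the second, subtract the formulas with $x=1/t\le1/\tau$. On the segment $\tau|z|\le4$, and off it
$1\le(\tau|z|)^k$. So the difference is at most
$c\tau^k\int_{\Re z=1/t}|z|^{k-\mu-i}|dz|\le c\tau^kt^{\mu+i-k-1}$.
\end{proof}

If $K$ satisfies the first line of \eqref{eqn:pair} with $\mu>0$ in some norm, then it is the transform
of a function $y$ as in the lemma. Indeed, define $y$ by the first formula above with $K$ in place of
$\widehat y$; then $\widehat y-K$ is a polynomial that vanishes at infinity. This covers all uses of the
lemma below.

Let $z_\tau=\delta(e^{-z\tau})/\tau$. Let $\kappa(t)=t^{k-1}/(k-1)!$ for $t>0$ and $\kappa(t)=0$ for
$t\le0$.

\begin{lemma}\label{lem:pairs}
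The following hold uniformly in $h$, $\tau$, $s$ and $\sigma$.
\begin{itemize}
\item[(i)] $(z^\beta,z_\tau^\beta)$ has order $-\beta$ for $\beta=1$ and $\beta=\al$.
\item[(ii)] $\big(A_h(s)^\beta G_h(z;s),A_h(s)^\beta G_h(z_\tau;s)\big)$ has order $\al(1-\beta)$ in the
$L^2$ operator norm for $0\le\beta\le1$.
\item[(iii)] $(z^{-1},\widetilde\gamma)$ has order $1$, and $(z^{-k},\widetilde\kappa)$ has order $k$
on every grid with $0<\sigma\le\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $\delta(e^{-w})/w=1+O(w^k)$ is analytic and has no zeros near the half disc
$\{\Re w\ge0,\ |w|\le5\}$. Since $\phi<\theta$, continuity gives an angle $\theta'\in(\pi/2,\theta)$
such that
\[
 z_\tau\in\Sigma_\theta,\qquad |z_\tau|\simeq|z|,\qquad |z_\tau^\beta-z^\beta|\le c\tau^k|z|^{k+\beta}
 \quad(\beta=1,\al)
\]
for $z\in\Sigma_{\theta'}$ with $\tau|z|\le5$. For these $z$ and $\lambda\ge0$, \eqref{eqn:resol} then
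gives
\[
 |(z^\al+\lambda)^{-1}-(z_\tau^\al+\lambda)^{-1}|\le c\tau^k|z|^k(|z|^\al+\lambda)^{-1}.
\]
With the spectral theorem, this proves \eqref{eqn:pair} for $i=0$ in cases (i) and (ii), on the larger
sector. For (iii), $\widetilde\gamma(z)-z^{-1}=O(\tau^k|z|^{k-1})$ for $\tau|z|\le5$ by
\eqref{eqn:gamma}. Also
\[
 \widetilde\kappa(z)-z^{-k}=\frac{(-\partial_z)^{k-1}}{(k-1)!}
 \Big(\frac{\tau e^{-z\sigma}}{1-e^{-z\tau}}-\frac1z\Big)=O(\tau^k)
\]
there, because the bracket is $\tau$ times an analytic function of $\tau z$ that is uniformly bounded
for $\tau|z|\le6$. In all cases Cauchy's estimate on discs of radius $c|z|$ gives the bounds for
$i\ge1$.
\end{proof}

\subsection{Error analysis of the fully discrete schemes}
We need two kinds of right-hand sides. Those caused by the variation of $A_h$ are measured in
$|\cdot|_{-1}$, and the true source is measured in $L^2(\Om)$. To treat them together, let
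\begin{equation}\label{eqn:cases}
 (m',p)=(0,1)\ \ \text{(case I)}\quad\text{or}\quad(m',p)=(m,0)\ \ \text{(case II)},\qquad
 \nu=\al-m'-p\al/2 .
\end{equation}
Let $K(z;s)=z^{m'}G_h(z;s)$ and $K(z_\tau;s)=\sum_j\omega_j(s)e^{-zt_j}$. By Lemma \ref{lem:pairs} and
\eqref{eqn:form}, this pair has order
\begin{equation}\label{eqn:orders}
 \mu=\nu>0\ \text{ from }|\cdot|_{-p}\text{ to }|\cdot|_0,\qquad
 \mu=\nu-\al/2>-1\ \text{ from }|\cdot|_{-p}\text{ to }|\cdot|_1 .
\end{equation}
Lemma \ref{lem:inv} and $\omega_0(s)=K(\delta(0)/\tau;s)$ give
$\|\omega_j(s)\|\le c\tau t_{j+1}^{\mu-1}$ in both norms. We shall also use the elementary inequality
\begin{equation}\label{eqn:beta}
 \tau\sum_{j=0}^nt_{n-j+1}^{\beta-1}t_{j+1}^{\beta'-1}\le ct_{n+1}^{\beta+\beta'-1},\qquad\beta,\beta'>0 .
\end{equation}
We begin with stability.

\begin{lemma}\label{lem:stab}
In both cases of \eqref{eqn:cases}, the solution of $\cL_\tau Y=\bP^{m'}g$ satisfies
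\[
 \|Y^n\|\le c\tau\sum_{j=0}^nt_{n-j+1}^{\nu-1}|g^j|_{-p}.
\]
\end{lemma}
\begin{proof}
Put $\mathcal P\Phi^n=\sum_{j\le n}\omega_{n-j}(t_j)\Phi^j$. It satisfies the asserted bound with $\Phi$
in place of $g$. Moreover $\cL_\tau\mathcal P\Phi=\bP^{m'}\Phi+\mathcal S\Phi$, where
\[
 \mathcal S\Phi^n=\sum_{j<n}B_h(t_n,t_j)\omega_{n-j}(t_j)\Phi^j,\qquad
 |\mathcal S\Phi^n|_{-1}\le c\tau\sum_{j<n}t_{n-j+1}^{\nu-\al/2}|\Phi^j|_{-p}.
\]
In case I, $\nu=\al/2<1$, and $Y=\mathcal P\Phi$ with $\Phi+\mathcal S\Phi=g$. The discrete Gronwall
inequality gives $|\Phi^n|_{-1}\le|g^n|_{-1}+c\tau\sum_{j<n}|g^j|_{-1}$, and the claim follows. In case
II, apply case I and \eqref{eqn:beta} to $\cL_\tau(Y-\mathcal Pg)=-\mathcal Sg$.
\end{proof}

Next we treat right-hand sides that vanish to order $k$ at $t=0$.

\begin{lemma}\label{lem:smooth}
Let $\psi\in L^1(0,T;X_h)$ and $F=\partial_t^{-k}\psi$. Let $\cL_hy=\partial_t^{m'}F$ and
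$\cL_\tau Y^n=\bP^{m'}F(t_n)$. Then, in both cases of \eqref{eqn:cases},
\[
 \|y(t_n)-Y^n\|\le c\tau^k\int_0^{t_n}(t_{n+1}-s)^{\nu-1}|\psi(s)|_{-p}\,ds .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: frozen solutions.} Let $N(\cdot;s)$ be the inverse transform of $z^{-k}K(z;s)$, and let
$N_\tau(t;s)=\sum_j\omega_j(s)\kappa(t-t_j)$. These are the continuous and discrete responses to
$F=\kappa$ when the coefficient is frozen at $s$. On every grid with $\sigma>0$, the transform of
$N_\tau$ is $K(z_\tau;s)\widetilde\kappa(z)$. So the pair has order $\mu+k$, with $\mu$ from
\eqref{eqn:orders}, and Lemma \ref{lem:inv} gives
\[
 \|\partial_t^jN(t;s)\|\le ct^{\mu+k-1-j}\quad(t>0),\qquad
 \|(N-N_\tau)(t;s)\|\le c\tau^kt^{\mu-1}\quad(t\ge\tau).
\]
For $t<\tau$ we use the first bound and
$\|N_\tau(t;s)\|=\|\omega_0(s)\|\kappa(t)\le c\tau^{\mu+k-1}$. Altogether, for $0\le s<t\le T$,
\begin{align}
 \|(N-N_\tau)(t-s;s)\chi\|&\le c\tau^k(t+\tau-s)^{\nu-1}|\chi|_{-p},\label{eqn:N1}\\
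 |B_h(t,s)(N-N_\tau)(t-s;s)\chi|_{-1}&\le c\tau^k(t+\tau-s)^{\nu-\al/2}|\chi|_{-p},\label{eqn:N2}\\
 \big|\partial_t^j\big[B_h(t,s)N(t-s;s)\chi\big]\big|_{-1}&\le c(t-s)^{\nu-\al/2+k-j}|\chi|_{-p},
 \quad 0\le j\le k.\label{eqn:N3}
\end{align}
The last bound follows from the Leibniz rule and \eqref{eqn:form}.

\emph{Step 2: superposition.} For $\varphi\in L^1(0,T;X_h)$ put
\[
 \mathcal N\varphi(t)=\int_0^tN(t-s;s)\varphi(s)\,ds,\qquad
 \mathcal R\varphi(t)=\int_0^tB_h(t,s)N(t-s;s)\varphi(s)\,ds,
\]
and define $\mathcal N_\tau$ and $\mathcal R_\tau$ likewise with $N_\tau$. Integrating the frozen
equations over $s$ gives
\[
 \cL_h\mathcal N\varphi=\partial_t^{m'}\partial_t^{-k}\varphi+\mathcal R\varphi,\qquad
 \cL_\tau\mathcal N_\tau\varphi=\bP^{m'}\partial_t^{-k}\varphi+\mathcal R_\tau\varphi,
\]
the latter at the grid points. Let $Z$ solve
$\cL_\tau Z=\bP^{m'}\partial_t^{-k}\varphi+\mathcal R\varphi$, so that
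$\cL_\tau(Z-\mathcal N_\tau\varphi)=(\mathcal R-\mathcal R_\tau)\varphi$. By case I of Lemma
\ref{lem:stab}, \eqref{eqn:N2} and \eqref{eqn:beta},
\[
 \|Z^n-\mathcal N_\tau\varphi(t_n)\|\le c\tau^k\int_0^{t_n}(t_{n+1}-s)^\nu|\varphi(s)|_{-p}\,ds .
\]
Together with \eqref{eqn:N1}, this shows
\begin{equation}\label{eqn:par}
 \|\mathcal N\varphi(t_n)-Z^n\|\le c\tau^k\int_0^{t_n}(t_{n+1}-s)^{\nu-1}|\varphi(s)|_{-p}\,ds .
\end{equation}

\emph{Step 3: removing $\mathcal R\varphi$.} The derivatives of order $j<k$ in \eqref{eqn:N3} vanish at
$t=s$. Hence $\mathcal R\varphi=\partial_t^{-k}\mathcal Q\varphi$, where $\mathcal Q$ is a Volterra
operator with
\[
 |\mathcal Q\varphi(t)|_{-1}\le c\int_0^t(t-s)^{\nu-\al/2}|\varphi(s)|_{-p}\,ds .
\]
In case I its kernel is bounded, so $\varphi+\mathcal Q\varphi=\psi$ has a solution with
$|\varphi(t)|_{-1}\le|\psi(t)|_{-1}+c\int_0^t|\psi|_{-1}\,ds$. Then $y=\mathcal N\varphi$ and $Y=Z$, and
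\eqref{eqn:par} proves the claim. In case II take $\varphi=\psi$. Then $\mathcal N\psi-y$ and $Z-Y$
are the solutions of case I with $\mathcal Q\psi$ in place of $\psi$. They therefore differ by at most
$c\tau^k\int_0^{t_n}(t_{n+1}-s)^\nu\|\psi(s)\|\,ds$, and \eqref{eqn:par} again proves the claim.
\end{proof}

The last lemma handles the interaction of the initial singularity with the varying coefficient.

\begin{lemma}\label{lem:layer}
Let $(\widehat y_0,\widetilde Y_0)$ have order $\mu>0$ in the norm $|\cdot|_1$, with $Y_0^0=0$. Let
$\cL_hy=-B_h(t,0)y_0$ and $\cL_\tau Y^n=-B_h(t_n,0)Y_0^n$. Then for $n\ge1$,
\[
 \|y(t_n)-Y^n\|\le c\tau^kt_n^{\mu+\al/2-k}.
\]
\end{lemma}
\begin{proof}
Let $C_j=A_h^{(j)}(0)/j!$. For $1\le l<k$ define $y_l$ and $Y_l$ for all times by
\[
 (\partial_t^\al+C_0)y_l=-\sum_{j=1}^lt^jC_jy_{l-j},\qquad
 (\bP^\al+C_0)Y_l^n=-\sum_{j=1}^lt_n^jC_jY_{l-j}^n .
\]
Their transforms obey the same recursion, with $z_\tau$ in place of $z$ in the resolvent:
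\[
 \widehat y_l=-G_h(z;0)\sum_{j=1}^lC_j(-\partial_z)^j\widehat y_{l-j},\qquad
 \widetilde Y_l=-G_h(z_\tau;0)\sum_{j=1}^lC_j(-\partial_z)^j\widetilde Y_{l-j}.
\]
By induction and case I of \eqref{eqn:orders}, $(\widehat y_l,\widetilde Y_l)$ has order $\mu+l$ in
$|\cdot|_1$ and order $\mu+l+\al/2$ in $L^2(\Om)$. Since $l\ge1$, Lemma \ref{lem:inv} shows that
$y_l(t_n)-Y_l^n$ satisfies the asserted bound.

Let $B_j(t)=A_h(t)-\sum_{i<j}t^iC_i$. The remainders $y_*=y-\sum_{l=1}^{k-1}y_l$ and
$Y_*=Y-\sum_{l=1}^{k-1}Y_l$ solve
\[
 \cL_hy_*=g:=-\sum_{l=0}^{k-1}B_{k-l}(t)y_l,\qquad
 \cL_\tau Y_*^n=g^n:=-\sum_{l=0}^{k-1}B_{k-l}(t_n)Y_l^n .
\]
By \eqref{eqn:form}, $|B_j^{(i)}(t)\chi|_{-1}\le ct^{j-i}|\chi|_1$ for $i,j\le k$. Lemma \ref{lem:inv}
therefore gives
\[
 |g^{(i)}(t)|_{-1}\le ct^{\mu+k-1-i}\quad(i\le k),\qquad
 |g(t_n)-g^n|_{-1}\le c\tau^kt_n^{\mu-1}\quad(n\ge1),
\]
and $g(0)=g^0=0$. As $\mu>0$, we have $g=\partial_t^{-k}g^{(k)}$ with $g^{(k)}$ integrable. Case I of
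Lemmas \ref{lem:smooth} and \ref{lem:stab}, with \eqref{eqn:beta}, now yields
$\|y_*(t_n)-Y_*^n\|\le c\tau^kt_n^{\mu+\al/2-1}$. This suffices because $k\ge1$.
\end{proof}

We can now bound the temporal error. For $f\in W^{k-m,1}(0,T;L^2(\Om))$ put
\[
 \mathcal F_n(f)=\sum_{j=0}^{k-m-1}t_n^{\al+j-k}\|f^{(j)}(0)\|
 +\int_0^{t_n}(t_{n+1}-s)^{\al-m-1}\|f^{(k-m)}(s)\|\,ds .
\]

\begin{theorem}\label{thm:time}
Assume \eqref{A1} and \eqref{eqn:delta}. For $q,r\in[0,2]$ and $1\le n\le N$, the solutions of
\eqref{eqn:semi} and \eqref{eqn:fully} satisfy
\[
 \|u_h(t_n)-U_h^n\|\le c\tau^k\big(t_n^{q\al/2-k}|v_h|_q+t_n^{1+r\al/2-k}|b_h|_r+\mathcal F_n(f)\big).
\]
\end{theorem}
\begin{proof}
By Taylor's formula, $F_h$ is the sum of the monomials $t^{j+m}f_h^{(j)}(0)/(j+m)!$, $0\le j<k-m$, and
the remainder $\partial_t^{-k}f_h^{(k-m)}$. We treat $v_h$, $b_h$ and each of these terms separately.

\emph{Initial data and monomials.} Define, for all times,
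\[
 \partial_t^\al(y_0-\bar u_h)+A_h(0)y_0=\partial_t^mF_h,\qquad
 \bP^\al(Y_0-\gamma\bar u_h)+A_h(0)Y_0=\bP^m(\gamma F_h).
\]
Then $y=u_h-y_0$ and $Y=W+\gamma\bar u_h-Y_0$ solve the equations of Lemma \ref{lem:layer}. With
$w_0=y_0-\bar u_h$ and $W_0=Y_0-\gamma\bar u_h$,
\begin{equation}\label{eqn:split}
 u_h(t_n)-U_h^n=(w_0(t_n)-W_0^n)+(y(t_n)-Y^n).
\end{equation}

Consider $v_h$, with $|v_h|_q=1$. Then
\[
 \widehat w_0=-A_h(0)G_h(z;0)\,z^{-1}v_h,\qquad \widehat y_0=z^\al G_h(z;0)\,z^{-1}v_h .
\]
The discrete transforms are obtained by replacing $z^{-1}$ by $\widetilde\gamma$, and $z$ elsewhere by
$z_\tau$. Let $q'=\min(q,1)$. By Lemma \ref{lem:pairs}, $(\widehat w_0,\widetilde W_0)$ has order
$1+q\al/2$ in $L^2(\Om)$, and $(\widehat y_0,\widetilde Y_0)$ has order $1+(q'-1)\al/2$ in $|\cdot|_1$.
The latter is positive because $\al<2$. Lemmas \ref{lem:inv} and \ref{lem:layer} bound the two terms in
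\eqref{eqn:split} by $c\tau^kt_n^{q\al/2-k}$ and $c\tau^kt_n^{1+q'\al/2-k}$. This is the claim, as
$(q-q')\al/2\le1$.

For $b_h$, the pair $(z^{-1},\widetilde\gamma)$ is replaced by $(z^{-2},-\widetilde\gamma')$, which raises
all orders by one. For $F_h=t^{j+m}\chi$ with $\|\chi\|=1$, we have $w_0=y_0$ and $W_0=Y_0$. The pair has
order $\al+j+1$ in $L^2(\Om)$ and order $\al/2+j+1$ in $|\cdot|_1$. The same two lemmas bound
\eqref{eqn:split} by $c\tau^kt_n^{\al+j-k}$.

\emph{The remainder.} Let $F_h=\partial_t^{-k}\psi$ with $\psi=f_h^{(k-m)}$. Without the weights
$\gamma_n$, the claim is case II of Lemma \ref{lem:smooth}. The sequence $(\gamma_j-1)F_h(t_j)$ vanishes
unless $1\le j<k$, and there it is bounded by $c\tau^{k-1}\int_0^{t_j}\|\psi\|\,ds$. By case II of Lemma
\ref{lem:stab}, the weights change the solution by at most
\[
 c\tau^k\sum_{j=1}^{\min(n,k-1)}t_{n-j+1}^{\al-m-1}\int_0^{t_j}\|\psi(s)\|\,ds .
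\]
In this sum $t_{n-j+1}\le t_{n+1}-s\le kt_{n-j+1}$, so it is bounded by $c\tau^k\mathcal F_n(f)$.
\end{proof}

\begin{remark}
Theorem \ref{thm:time} uses neither \eqref{A2} nor the convexity of $\Om$ nor any property of the mesh.
It holds for coefficients that are only measurable in $x$ and for every finite-dimensional subspace of
$H_0^1(\Om)$.
\end{remark}

Combining the two parts gives the main result.

\begin{theorem}\label{thm:main}
Let $0<\al<2$ and $k\ge1$, and assume \eqref{A1} and \eqref{A2}. Let $\delta$ satisfy \eqref{eqn:delta};
such a $\delta$ exists by Lemma \ref{lem:gen}. Let $u$ solve \eqref{eqn:fde} and let $U_h^n$ be given by
\eqref{eqn:fully}. Then the following hold for all $h$, $\tau$ and $1\le n\le N$.
\begin{itemize}
\item[(i)] If $f=0$, $v\in\dot H^q$ and $b\in\dot H^r$ with $q,r\in[0,2]$, then
\[
 \|u(t_n)-U_h^n\|\le c\big(\tau^kt_n^{-k}+h^2t_n^{-\al}\big)
 \big(t_n^{q\al/2}\|v\|_q+t_n^{1+r\al/2}\|b\|_r\big).
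\]
\item[(ii)] If $v=b=0$ and $f\in L^\infty(0,T;L^2(\Om))\cap W^{k-m,1}(0,T;L^2(\Om))$, then
\[
 \|u(t_n)-U_h^n\|\le c\big(\tau^k\mathcal F_n(f)+h^2[f]_{t_n}\big).
\]
\end{itemize}
\end{theorem}
\begin{proof}
By Theorems \ref{thm:semi} and \ref{thm:time}, it remains to show $|P_hv|_q\le c\|v\|_q$. This is clear
for $q=0$. For $q=2$, with $R_h$ taken at $t=0$, the inverse inequality gives
\[
 |P_hv|_2\le\|P_hA(0)v\|+ch^{-2}\|(P_h-R_h)v\|\le c\|v\|_2 .
\]
The other $q$ follow by interpolation.
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

\subsection{Regularity of the coefficient}
The first lower bound uses the bump function argument familiar from numerical integration \cite{Novak}.
For noninteger $r$, $W^{r,\infty}$ denotes the H\"older space.

\begin{theorem}\label{thm:lower-time}
Let $r>0$, let $v$ be a normalized eigenfunction of $-\Delta$, and let $b=f=0$. Write $u^\eta$ for the
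solution with $a=(1+\eta(t))I$. There is $c>0$ with the following property. For any $N\ge1$ points in
$[0,T]$, there is a smooth $\eta\ge0$ that vanishes near these points and satisfies
\[
 \|\eta\|_{W^{r,\infty}(0,T)}\le1,\qquad \|u^\eta(T)-u^0(T)\|\ge cN^{-r}.
\]
\end{theorem}
\begin{proof}
Let $\lambda$ be the eigenvalue, $E_{\al,\beta}$ the Mittag-Leffler function, and
$e(t)=\lambda t^{\al-1}E_{\al,\al}(-\lambda t^\al)$. Then $u^\eta=y^\eta v$, where
$y^0(t)=E_{\al,1}(-\lambda t^\al)$ and $y^\eta-y^0=-e*(\eta y^\eta)$. For small $\|\eta\|_{L^\infty}$ it
follows that
\[
 y^\eta(T)-y^0(T)=-\int_0^Te(T-s)y^0(s)\eta(s)\,ds+O(\|\eta\|_{L^\infty}^2).
\]
The function $e(T-s)y^0(s)$ is analytic on $(0,T)$ and not identically zero. So it has one sign and is
bounded away from zero on some interval. Divide this interval into $2N$ equal open parts. At least $N$
of them contain none of the given points. On each such part let $\eta$ be a rescaled copy of a fixed
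nonnegative bump function, of height $\ep N^{-r}$. Then $\|\eta\|_{W^{r,\infty}}\le C\ep$, and the
integral has modulus at least $c\ep N^{-r}$. A small fixed $\ep$ gives the claim.
\end{proof}

Suppose that a method evaluates $a$ and its derivatives at $N$ times, which may be nonuniform and chosen
adaptively. Apply the theorem to the times it chooses for $a=I$. The method returns the same result for
both coefficients, so its error is at least $cN^{-r}/2$ for one of them. Hence the rate $\tau^k$ is
optimal under \eqref{A1}, and it cannot hold uniformly on bounded sets of $W^{r,\infty}$ with $r<k$.

\subsection{The logarithmic factor}
The factor $\ell_h^{1/2}$ is already present in the best approximation from $X_h$.

\begin{theorem}\label{thm:lower-space}
Let $a=I$ and $v=b=0$. For every sufficiently small $h$ there is $f$ with
$\|f\|_{L^\infty(0,T;L^2(\Om))}=1$ such that
\[
 \inf_{\chi\in X_h}\|u(T)-\chi\|\ge ch^2\ell_h^{1/2}.
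\]
\end{theorem}
\begin{proof}
Choose $x_0>0$ such that $E_{\al,\al}(-x)>0$ on $[0,2x_0]$. By Weyl's law, $-\Delta$ has $J\ge c\ell_h$
eigenvalues $\lambda_1,\dots,\lambda_J$ in $[2x_0T^{-\al},h^{-1}]$ with $\lambda_{i+1}\ge2\lambda_i$. Let
$\varphi_i$ be corresponding normalized eigenfunctions. The intervals
$\{s:x_0<\lambda_is^\al<2x_0\}$ are disjoint and lie in $(0,T)$. Put $f(T-s)=\varphi_i$ on the $i$th
interval and $f=0$ elsewhere. Then
\[
 g:=-\Delta u(T)=c_0\sum_{i=1}^J\varphi_i,\qquad c_0=\frac1\al\int_{x_0}^{2x_0}E_{\al,\al}(-x)\,dx>0 .
\]
Thus $\|g\|=c_0J^{1/2}$ and $\|\nabla g\|\le h^{-1/2}\|g\|$.

On each element $K$ choose $\psi_K\in C_0^\infty(K)$ with integral one and
$\|\psi_K\|+h^2\|\Delta\psi_K\|\le c|K|^{-1/2}$. Since $\chi\in X_h$ is affine on $K$, the weighted mean
$g_K=(g,\psi_K)$ equals $(\chi-u(T),\Delta\psi_K)$. By the Poincar\'e inequality on each element,
\[
 \|g\|\le\Big(\sum_K|K|g_K^2\Big)^{1/2}+ch\|\nabla g\|\le ch^{-2}\|u(T)-\chi\|+ch^{1/2}\|g\| .
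\]
For small $h$ the last term is absorbed on the left.
\end{proof}

\section{Conclusions}
Convolution quadrature with uniform steps and $k-1$ starting weights attains any prescribed order $k$
for nonsmooth data and time-dependent coefficients, for all $0<\al<2$. Neither the time regularity
required of the coefficient nor the logarithmic factor for bounded sources can be improved.

Some questions remain. Our constants are not uniform as $\al\to2$. The generating functions of Lemma
\ref{lem:gen} were chosen for a short proof, and their error constants may be large; we have not tested
the schemes numerically. The analysis also does not cover nonlinear problems, where the effective
coefficient is itself singular at $t=0$ and the known rates for corrected BDF schemes are lower
\cite{WangZhou,JQWZ}.

\appendix
\section{The solution theory}\label{app:sol}
A solution of \eqref{eqn:fde} is a function $u\in L^1(0,T;\dot H^1)$ with
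$u=v+tb+\partial_t^{-\al}(f-Au)$. In the same way, $\cL y=g$ means $y\in L^1(0,T;\dot H^1)$ and
$y=\partial_t^{-\al}(g-Ay)$, and likewise for $\cL_h$. The semidiscrete problems are finite systems of
linear Volterra equations and are uniquely solvable. The following result is proved by the classical
method \cite{Tanabe}; for $\al<1$ see also \cite{JLZ19}.

\begin{theorem}\label{thm:sol}
Assume \eqref{A1} with $k=1$ and \eqref{A2}. If $g\in L^1(0,T;\dot H^{-1})$ and $\cL y=g$, then
\begin{equation}\label{eqn:freeze}
 y(t)=\int_0^tE(t-s;t)\big(g(s)+B(t,s)y(s)\big)\,ds\quad\text{for a.e. }t .
\end{equation}
If $\cL_hy=P_hg$, the same holds with $E_h$. For $v,b\in L^2(\Om)$ and $f\in L^\infty(0,T;L^2(\Om))$,
problem \eqref{eqn:fde} has a unique solution, and it belongs to $C((0,T];\dot H^1)$.
\end{theorem}
\begin{proof}
For fixed $t_*$, expansion in the eigenfunctions of $A(t_*)$ gives
$y=E(\cdot;t_*)*(g+B(t_*,\cdot)y)$ almost everywhere. Outside one null set, this holds for all rational
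$t_*$. As an operator from $\dot H^{-1}$ to $L^2(\Om)$, $E(s;t_*)$ is continuous in $t_*$ and bounded by
$cs^{\al/2-1}$. For a.e.\ $t$ we may therefore let $t_*\to t$ by dominated convergence, which gives
\eqref{eqn:freeze}. The proof for $E_h$ is the same. Since $E(t-s;t)B(t,s)$ is uniformly bounded on
$\dot H^1$, uniqueness follows from Gronwall's inequality.

For existence, let $u_0$ and $g=f-B(t,0)u_0$ be as in the proof of Theorem \ref{thm:semi}. By
\eqref{eqn:contour}, $\|u_0(t)\|_1\le Ct^{-\al/2}$ and $\|g(t)\|\le C(1+t^{1-\al})$, with $C$ depending on
the data. The kernel $B(t,s)E(t-s;s)$ is uniformly bounded on $L^2(\Om)$. So the Volterra equation
\[
 \varphi(t)+\int_0^tB(t,s)E(t-s;s)\varphi(s)\,ds=g(t)
\]
has a solution with $\|\varphi(t)\|\le C(1+t^{1-\al})$. Put $y(t)=\int_0^tE(t-s;s)\varphi(s)\,ds$. As an
operator from $L^2(\Om)$ to $\dot H^1$, this kernel is continuous for $s<t$ and bounded by
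$c(t-s)^{\al/2-1}$. Hence $y\in L^1(0,T;\dot H^1)\cap C((0,T];\dot H^1)$. Fubini's theorem and the
identity $E(t;s)+A(s)\partial_t^{-\al}E(t;s)=t^{\al-1}I/\Gamma(\al)$ give $\cL y=g$. Thus $u=u_0+y$ is a
solution.
\end{proof}

\section{Proof of Lemma \ref{lem:tri}}\label{app:tri}
We show that $h^{-2}\Lambda$ acts on Hessians almost as multiplication by a bounded function. The lemma
then reduces to the boundedness of a paraproduct.

From $\tb{\Lambda g}\le ch^2\|g\|$ we have
\begin{equation}\label{eqn:tail}
 \|\Pi_j\Lambda\|\le c\min(h^2,h2^{-j}),
\end{equation}
so we may assume that $h$ is small. Let $L=\lceil\ell_h\rceil$ and
$\mathcal H=L^2(\mathbb R^d)^{d\times d}$. Let $\sH g\in\mathcal H$ be the Hessian $\nabla^2A^{-1}g$,
extended by zero.

\emph{Step 1: localization.} We construct an operator $Y$ on $\mathcal H$ that enlarges supports by at
most $cLh$ and satisfies
\begin{equation}\label{eqn:loc}
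 \|Y\|\le c,\qquad \|\Lambda-h^2\sH^*Y\sH\|\le ch^2/L .
\end{equation}
Let $I_h$ be the nodal interpolant. On an element $K$, the map
$\nabla^2w\mapsto h^{-1}a^{1/2}\nabla(w-I_hw)$, $w\in H^2(K)$, is well defined and uniformly bounded in
$L^2(K)$. Extend it by zero on the orthogonal complement of the Hessians. This defines a uniformly
bounded operator $\mathcal I:\mathcal H\to L^2(\Om)^d$ that acts elementwise. Let $\mathcal D$ map the
vector of nodal values of $\chi\in X_h$, with the Euclidean norm $|\cdot|$, to $a^{1/2}\nabla\chi$. Put
\[
 \mathcal B=I-\mathcal D\mathcal D^*/\|\mathcal D\|^2,\qquad Y=\mathcal I^*\mathcal B^L\mathcal I .
\]
We have $0\le\mathcal B\le I$, and $\mathcal B$ enlarges supports by at most $2h$. It remains to prove
the second bound in \eqref{eqn:loc}.

For $w=A^{-1}g$, write $h\mathcal I\sH g=F+\mathcal D\xi$, where $F=a^{1/2}\nabla(w-R_hw)$ and $\xi$ is
the nodal vector of $R_hw-I_hw$. Define $F'$ and $\xi'$ from $g'$ in the same way. Galerkin
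orthogonality gives $\mathcal D^*F=\mathcal D^*F'=0$ and $(F,F')=(\Lambda g,g')$. Hence
\[
 h^2(Y\sH g,\sH g')=(\Lambda g,g')+(\mathcal D^*\mathcal B^L\mathcal D\xi)\cdot\xi' .
\]
Since $x(1-x)^L\le1/L$ on $[0,1]$, the last term is at most $\|\mathcal D\|^2|\xi||\xi'|/L$ in modulus.
By quasi-uniformity, $\|\mathcal D\||\xi|\le ch^{-1}\|R_hw-I_hw\|\le ch\|g\|$, and likewise for $\xi'$.
This proves \eqref{eqn:loc}.

\emph{Step 2: almost orthogonality.} For $j\ge0$ let $\bE_j$ denote averaging over the dyadic cubes of
side $2^{-j}$. Put $\bD_0=\bE_0$, $\bD_j=\bE_j-\bE_{j-1}$ for $j\ge1$, and $\bD_j=0$ for $j<0$. We
construct a uniformly bounded operator $\sH_0$ such that, for some $\ep>0$,
\begin{equation}\label{eqn:ao}
 \|(\sH-\sH_0)\Pi_{\ge i}\|\le c2^{-i},\qquad \|\bD_j\sH_0\Pi_i\|\le c2^{-\ep|i-j|}.
\end{equation}
Let $A^\circ w=-a:\nabla^2w+\lambda_0w$. It differs from $A$ by a first-order operator with bounded
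coefficients. For a large fixed $\lambda_0$ it is therefore coercive, and an isomorphism from $\dot H^2$
onto $L^2(\Om)$. Put $\sH_0=\nabla^2(A^\circ)^{-1}$, extended by zero. The identity
$\sH-\sH_0=\sH_0(A^\circ-A)A^{-1}$ gives the first bound.

On a convex polyhedral domain there is $\ep_0\in(0,\frac12)$ such that $\dot H^{2+\sigma}$ embeds in
$H^{2+\sigma}(\Om)$ for $|\sigma|\le\ep_0$ \cite{Dauge,Grisvard}. For these $\sigma$ we have
$\dot H^\sigma=H^\sigma(\Om)$, and both multiplication by Lipschitz functions and extension by zero are
bounded on this space \cite[Chapter 1]{Grisvard}. So $A^\circ:\dot H^{2+\sigma}\to\dot H^\sigma$ is
bounded. By Shneiberg's theorem \cite[Appendix A]{ABES}, an operator that is bounded between two complex
interpolation scales and invertible at one interior point is invertible at all nearby points. The
neighborhood and the bounds depend only on the norms involved. Hence $\sH_0$ maps $\dot H^{\pm\ep}$
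boundedly into $H^{\pm\ep}(\mathbb R^d)$ for some $\ep\in(0,\ep_0]$. The Jackson and Bernstein
inequalities for piecewise constants give $\|\bD_jF\|\le c2^{-j\sigma}\|F\|_{H^\sigma(\mathbb R^d)}$ for
$|\sigma|<\frac12$. Together with $\|\Pi_ig\|_\sigma\le c2^{i\sigma}\|g\|$ and the choices
$\sigma=\pm\ep$, this proves the second bound.

\emph{Step 3: reduction to a multiplication operator.} Choose $n$ with $L^2h\le2^{-n}<2L^2h$. The
operator $\bE_nY\bE_n$ is a block matrix indexed by the cubes of side $2^{-n}$. Its diagonal blocks
define a piecewise constant matrix function $M$ with $\|M\|_{L^\infty}\le c$. Two distinct cubes
interact only if they touch, and only through boundary strips of width $cLh$, whose relative volume is at
most $c/L$. Hence $\|\bE_n(Y-M)\bE_n\|\le c/L$. Put $J=n-\lceil\ep^{-1}\log_2L\rceil$ and
$\Pi_{[j,J]}=\sum_{i=j}^J\Pi_i$. By \eqref{eqn:ao}, $\|(I-\bE_n)\sH_0\Pi_{[0,J]}\|\le c/L$, and therefore
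\begin{equation}\label{eqn:mult}
 \|\Pi_{[0,J]}\sH_0^*(Y-M)\sH_0\Pi_{[0,J]}\|\le c/L .
\end{equation}

Now let $\|\chi\|=1$, and note that $J+1\le cL$ and $2^{-J}\le chL^{2+1/\ep}$. By \eqref{eqn:tail}, the
terms $j>J$ in the lemma contribute at most $ch^2\ln L$. By the Cauchy--Schwarz inequality,
$\sum_{j\le J}\|\Pi_j\Lambda\Pi_{\ge J+1}\chi\|\le ch^2L^{1/2}$. In the remaining sum
$\sum_{j\le J}\|\Pi_j\Lambda\Pi_{[j,J]}\chi\|$ we replace $\Lambda$ by $h^2\sH^*Y\sH$, then $\sH$ by
$\sH_0$, and then $Y$ by $M$. By \eqref{eqn:loc}, \eqref{eqn:ao} and \eqref{eqn:mult}, each replacement
changes the sum by at most $ch^2$. By the Cauchy--Schwarz inequality again, the resulting sum is at most
\[
 h^2(J+1)^{1/2}\|\mathcal T\chi\|,\qquad
 \mathcal T=\sum_{0\le j\le i\le J}\Pi_j\sH_0^*M\sH_0\Pi_i .
\]

\emph{Step 4: the bound $\|\mathcal T\|\le c$.} By the dyadic Carleson embedding theorem \cite{Pereyra},
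the paraproduct
\[
 F\mapsto\sum_{j>i}\bD_jM\bD_iF=\sum_{j\ge1}(\bD_jM)\,\bE_{j-1}F
\]
has norm at most $c\|M\|_{L^\infty}$ on $\mathcal H$. Subtracting it from $M$, we see that
$\sum_{j\le i}\bD_jM\bD_i$ has norm at most $c$. For $l\in\mathbb Z$ put
$V_l=\sum_j\bD_{j+l}\sH_0\Pi_j$. By orthogonality and \eqref{eqn:ao}, $\|V_l\|\le c2^{-\ep|l|}$. Moreover,
\[
 \mathcal T=\sum_{l,l'\in\mathbb Z}V_l^*\Big(\sum_{0\le j\le i\le J}\bD_{j+l}M\bD_{i+l'}\Big)V_{l'} .
\]
The operator in parentheses arises from $\sum_{j\le i}\bD_jM\bD_i$ by adding or removing $|l-l'|$ block
diagonals, each of norm at most $\|M\|_{L^\infty}$, and composing with orthogonal projections. Hence
\[
 \|\mathcal T\|\le c\sum_{l,l'}(1+|l-l'|)2^{-\ep(|l|+|l'|)}\le c ,
\]
which completes the proof. \qed

\end{document}
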